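\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A characterisation of $L$-embedded Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complete metric spaces $M$ whose Lipschitz-free space $\F(M)$ is an $L$-summand of its bidual.
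\begin{enumerate}
\item This happens if, and only if, every ultrapower of $M$ consists of pieces attached at single points of $M$, and $M$ is attached in the same way, to first order, at almost every point of each of its curve fragments.
\item For a closed subset $M$ of a Euclidean or uniformly convex space, it happens if, and only if, $M$ is proper and the points where $M$ has no tangent line form a purely $1$-unrectifiable set.
\item For a connected graph, it happens if, and only if, the graph is fine in the sense of Bowditch.
\end{enumerate}
\end{abstract}

\section{Introduction}

This paper is about the position of the Lipschitz-free space $\F(M)$ inside its bidual. The space $\F(\R)=L_1$ is $L$-embedded, and it was shown recently that $\F(\R^2)$ is not \cite{bglmps}. This raises the problem of deciding, in terms of the metric, for which $M$ the space $\F(M)$ is $L$-embedded. We solve it for all complete metric spaces.

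\subsection{Motivation and background}

A linear projection $P$ on a Banach space is an \emph{$L$-projection} if $\|\xi\|=\|P\xi\|+\|\xi-P\xi\|$ for every $\xi$, and its range is then an \emph{$L$-summand}. A Banach space is \emph{$L$-embedded} if it is an $L$-summand of its bidual. The model examples are $L_1$-spaces and preduals of von Neumann algebras, and much of their theory extends to the whole class. For instance, $L$-embedded spaces are weakly sequentially complete and have Pe\l czy\'nski's property (V$^*$) \cite[Chapter IV]{hww}, and they satisfy the fixed point theorem of Bader, Gelander and Monod \cite{bgm}.

There are two well known sources of $L$-embedded free spaces. The free space over a separable $\R$-tree is isometric to an $L_1$-space \cite{godard}. At the other extreme, $\F(M)$ is $L$-embedded when $M$ is proper and purely $1$-unrectifiable; see \cite{aps}, which builds on \cite{agpp}, and the earlier $M$-ideal theorem of Kalton \cite{kalton}. C\'uth, Kalenda and Kaplick\'y \cite{ckk} proved that $\F(\R^n)$ is complemented in its bidual, which left open whether it is $L$-embedded. The closest work to ours is that of Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht \cite{bglmps}. They show that $L$-embeddedness fails for a class of spaces containing all reversible Finsler manifolds of dimension at least two. Their key tool is that an $L$-projection onto $\F(M)$ cannot enlarge compact supports. To our knowledge, no necessary and sufficient condition was available for general metric spaces, or for general compact subsets of the plane.

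Our characterisation rests on one quantity. Let $A$ be a subset of a metric space $N$ and put $h=d(\cdot,A)$. If $x',y'\in A$ are nearest points to $x,y\in N$, we call
\begin{equation}\label{defect}
d(x',y')-\big(d(x,y)-h(x)-h(y)\big)^+
\end{equation}
a \emph{defect} of $x,y$ over $A$. It is non-negative, and it vanishes exactly when $x'=y'$ or $d(x,y)=d(x,x')+d(x',y')+d(y',y)$. We say that $N$ is a \emph{wedge over $A$} if every point of $N$ has a nearest point in $A$ and all defects vanish. In other words, $N$ is obtained by attaching pieces to $A$, each one at a single point.

A \emph{fragment} in $M$ is a bi-Lipschitz image $S\subseteq M$ of a compact subset of $\R$. For $z\in S$ we write $\Delta_S(z,r)$ for the supremum of all defects over $S$ of points $x,y$ in the open ball $B(z,r)$ of $M$.

\begin{Theorem}\label{main}
Let $M$ be a complete metric space. Then $\F(M)$ is $L$-embedded if, and only if, the following two conditions hold.
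\begin{enumerate}
\item[(W1)] Every ultrapower of $M$ is a wedge over $M$.
\item[(W2)] For every fragment $S\subseteq M$ we have $\lim_{r\to0}\Delta_S(z,r)/r=0$ for $\Ha$-almost every $z\in S$.
\end{enumerate}
\end{Theorem}

Condition (W1) is automatic for proper spaces, and (W2) is void for purely $1$-unrectifiable ones. In classical settings both conditions take a familiar form. A subset $M$ of a Banach space has a \emph{tangent line} at $z\in M$ if there is a line $\ell$ through $z$ with $d(x,\ell)=o(\|x-z\|)$ as $x\to z$ in $M$.

\begin{Theorem}\label{euclid}
Let $M$ be a closed subset of a uniformly convex Banach space. Then $\F(M)$ is $L$-embedded if, and only if, $M$ is proper and the set of points at which $M$ has no tangent line is purely $1$-unrectifiable.
\end{Theorem}

\begin{Theorem}\label{graphs}
Let $M$ be the vertex set of a connected graph, with the path metric. Then $\F(M)$ is $L$-embedded if, and only if, no two distinct vertices are joined by infinitely many internally disjoint paths of the same length.
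\end{Theorem}

The graphs in Theorem \ref{graphs} are the \emph{fine} graphs of Bowditch \cite{bowditch}. We also obtain that $\F(M)$ is $L$-embedded for every continuum of finite length (Corollary \ref{continua}). In the other direction, we get an obstruction which is invariant under bi-Lipschitz maps and recovers the result on Finsler manifolds (Corollary \ref{obstruction}).

The method comes from the work of Medina and Rueda Zoca \cite{mr} on the Daugavet property. They compose a Lipschitz function with a map of the target which collapses a small ball \cite[Proposition 2.4]{mr}, a map they credit to F.~Talimdjioski and R.~Smith. The composition is flat near a chosen point, so a bump can be added there with almost no increase of the norm \cite[Lemma 2.7]{mr}. Seen from the dual space, this $\ell_\infty$-behaviour is an $\ell_1$-splitting. We flatten functions near whole compact sets and obtain enough splittings to isolate $\F(M)$ in its bidual. Flattening in the target is what handles the fragments. For the converse we add disjoint bumps at infinitely many scales along a fragment. The bookkeeping is done with de Leeuw representations, as in \cite{aps}.

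Section \ref{sec:flat} contains the flattening tools. The two implications of Theorem \ref{main} are proved in Sections \ref{sec:suff} and \ref{sec:nec}, and Section \ref{sec:appl} contains the proofs of Theorems \ref{euclid} and \ref{graphs}.

\subsection{Terminology}

Scalars are real, and $M$ is a complete metric space with a base point $0$ and at least two points. We write $\|f\|$ for the Lipschitz constant of $f$. The space $\Lip(M)$ of Lipschitz functions vanishing at $0$ is the dual of $\F(M)$, the closed span of the evaluations $\delta_x$ in $\Lip(M)^*$. On bounded sets its weak$^*$ topology is that of pointwise convergence; see \cite{weaver}. Functionals are applied to an arbitrary Lipschitz function $f$ through $f-f(0)$. Lebesgue measure is denoted by $|\cdot|$ and one-dimensional Hausdorff measure by $\Ha$.

The intersection of any family of $L$-summands is an $L$-summand \cite[Section I.1]{hww}. Hence there is a smallest $L$-summand $\Rc$ of $\Lip(M)^*$ containing $\F(M)$, and $\F(M)$ is $L$-embedded exactly when $\Rc=\F(M)$.

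Given an ultrafilter $\U$ on a set, the \emph{ultrapower} $M^\U$ consists of the bounded families $x=(x_i)$ in $M$, with $d(x,y)=\lim_\U d(x_i,y_i)$ and points at distance zero identified. It contains $M$, and Lipschitz functions extend to it by $f(x)=\lim_\U f(x_i)$. If $N$ is a wedge over $A$, then \eqref{defect} shows that the nearest point $x'$ is unique and that
\begin{equation}\label{gate}
d(x,a)=h(x)+d(x',a)\qquad(x\in N,\ a\in A).
\end{equation}

A subset of $M$ is \emph{purely $1$-unrectifiable} if it meets every fragment in an $\Ha$-null set. This agrees with the usual definition by \cite{kirchheim}. We always parametrise a fragment $S$ by a bijection $\gamma:C\to S$, with $C\subseteq\R$ compact, such that
$$d(\gamma(s),\gamma(t))\leq|s-t|\leq\kappa\, d(\gamma(s),\gamma(t))$$
for some $\kappa\geq1$, and such that $d(\gamma(s),\gamma(t))/|s-t|\to1$ as $s\to t$, for almost every $t\in C$. To get it, embed $S$ in $\ell_\infty$, interpolate affinely across the gaps and use arc length \cite[Section 2.7]{bbi}. The fragment is \emph{straight} if this quotient tends to $1$ uniformly as $|s-t|\to0$. By Egorov's theorem, every fragment of positive length contains a straight one of positive length.

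Let $I$ be the convex hull of $C$. For a Lipschitz function $f$ on $M$, let $f_\gamma$ be the extension of $f\circ\gamma$ to $I$ which is affine on the gaps of $C$. The formula
$$(J\phi)(f)=\int_I\phi\, f_\gamma'$$
defines a contraction $J:L_1(I)\to\F(M)$, because $J$ sends indicators of intervals to finite combinations of evaluations at points of $S$.

Finally, let $\widetilde M=\{(x,y)\in M^2:x\neq y\}$ and let $\Omega$ be the compact space of ultrafilters on $\widetilde M$. Bounded functions on $\widetilde M$ extend continuously to $\Omega$. This applies to
$$\Phi f(x,y)=\frac{f(x)-f(y)}{d(x,y)}.$$
A \emph{measure} is a finite signed Radon measure $\lambda$ on $\Omega$. It defines the functional $[\lambda](f)=\int\Phi f\,d\lambda$. By the Hahn--Banach theorem, every $\xi\in\Lip(M)^*$ equals $[\lambda]$ for some $\lambda$ with $\|\lambda\|=\|\xi\|$. We call $\lambda$ a \emph{cycle} if $[\lambda]=0$. For $\omega\in\Omega$ and a compact set $K\subseteq M$ we put
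\begin{gather*}
d(\omega)=\lim_\omega d(x,y),\qquad
\Omega_b=\{\omega:\lim_\omega\,(d(x,0)+d(y,0))<\infty\},\\
Z_K=\{\omega: d(\omega)=0\text{ and }\lim_\omega d(x,K)=0\}.
\end{gather*}
The set $\Omega_b$ is open, and $Z_K$ is closed and disjoint from $\widetilde M$.

\section{Flattening Lipschitz functions}\label{sec:flat}

All our splittings of $\Lip(M)^*$ are obtained through the following lemma.

\begin{lemma}\label{split}
Let $T$ be a linear map from the measures to $\Lip(M)^*$ such that
\begin{enumerate}
\item[(a)] $\|T\lambda\|+\|[\lambda]-T\lambda\|\leq\|\lambda\|$ for every $\lambda$;
\item[(b)] $T\lambda=0$ for every cycle $\lambda$;
\item[(c)] $T\lambda=0$ if $\lambda$ is the unit mass at a point of $\widetilde M$.
\end{enumerate}
Then $T\lambda=0$ whenever $[\lambda]\in\Rc$.
\end{lemma}

\begin{proof}
By (b), the formula $Q[\lambda]=T\lambda$ defines an operator on $\Lip(M)^*$. By (a) it satisfies $\|Q\xi\|+\|\xi-Q\xi\|\leq\|\xi\|$, and by (c) it vanishes on $\F(M)$. Put $\xi_n=(\mathrm{Id}-Q)^n\xi$. Then
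$$\|\xi_n\|+\sum_{j<n}\|Q\xi_j\|\leq\|\xi\|.$$
So $\xi_n$ converges to some $P\xi\in\ker Q$, and $\|P\xi\|+\|\xi-P\xi\|\leq\|\xi\|$. The map $P$ is linear and fixes $\ker Q$. Hence $\ker Q$ is an $L$-summand containing $\F(M)$, and so it contains $\Rc$.
\end{proof}

The difficult hypothesis is (b), and this is where flattening enters. Let $\chi(t)=\min\{1,(2-t)^+\}$ for $t\geq0$. In the second part of the next lemma we compose with a map of the target, as in \cite{mr}, collapsing a small open set instead of a ball.

\begin{lemma}\label{local}
Let $K\subseteq M$ be compact, let $\lambda$ be a cycle and let $(f_k)$ be Lipschitz functions on $M$ with $\sup_k\|f_k\|<\infty$. Then $\int_{Z_K}\Phi f_k\,d\lambda\to0$ in each of the following cases:
\begin{enumerate}
\item $f_k\to0$ uniformly on $K$;
\item $|f_k(K)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\|f_k\|\leq1$.

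(1) Put $\eta_k=\sup_K|f_k|+1/k$ and $e_k=f_k\,\chi(d(\cdot,K)/\eta_k)$. Where the cut-off does not vanish we have $|f_k|\leq3\eta_k$. Hence $\|e_k\|\leq4$ and $\sup|e_k|\to0$. Clearly $\Phi e_k=\Phi f_k$ on $Z_K$.

Let $\omega\notin Z_K$. If $d(\omega)>0$, then $\Phi e_k(\omega)\to0$ because $\sup|e_k|\to0$. Otherwise both coordinates stay away from $K$ along $\omega$, and $\Phi e_k(\omega)=0$ for large $k$. Since $\int\Phi e_k\,d\lambda=0$, dominated convergence gives the result.

(2) Choose open sets $O_k\supseteq f_k(K)$ with $|O_k|\to0$, and let $\varphi_k(t)=\int_0^t\mathbf 1_{\R\setminus O_k}$. This map is $1$-Lipschitz, it is locally constant on $O_k$, and $|\varphi_k(t)-t|\leq|O_k|$. As $f_k(K)$ is at positive distance from $\R\setminus O_k$, we have $\Phi(\varphi_k\circ f_k)=0$ on $Z_K$. Now apply (1) to $f_k-\varphi_k\circ f_k$.
\end{proof}

Our second device turns small oscillation into small slope. Infimal convolutions of a similar kind are used in \cite{dgp}.

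\begin{lemma}\label{flat}
Let $\emptyset\neq A\subseteq M$, let $r:A\to[0,\infty)$ be $\frac1{100}$-Lipschitz and let $0<\ep\leq1\leq\Lambda$. Let $F:A\to\R$ satisfy
$$|F(a)-F(b)|\leq\Lambda\max\{d(a,b),r(a)\}\qquad(a,b\in A).$$
For $x\in M$ define
$$G(x)=\inf_{a\in A}\big\{F(a)+\ep d(x,a)+2\Lambda(d(x,a)-r(a))^+\big\}.$$
\begin{enumerate}
\item $G$ is $3\Lambda$-Lipschitz, and $F-2\Lambda r\leq G\leq F$ on $A$.
\item Let $x_0\in A$ and $r_0=r(x_0)>0$. Suppose that $|F(a)-F(x_0)|\leq\ep r_0/8$ for all $a\in A$ with $d(a,x_0)\leq4r_0$. Then $|G(x_0)-F(x_0)|\leq\ep r_0/8$, and $G$ is $\ep$-Lipschitz on $\{x\in M:d(x,x_0)\leq r_0/8\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G_a(x)$ for the expression in braces. It is $3\Lambda$-Lipschitz in $x$.

(1) Let $x,a\in A$ and $t=d(x,a)$. If $t\leq2r(x)$, then $G_a(x)\geq F(x)-2\Lambda r(x)$. Otherwise
$$G_a(x)\geq F(x)-\Lambda t+2\Lambda(0.99\,t-r(x))\geq F(x)-2\Lambda r(x).$$
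Also $G_x(x)=F(x)$. This proves (1).

(2) Let $d(x,x_0)\leq r_0/8$, so that $G_{x_0}(x)\leq F(x_0)+\ep r_0/8$. Let $a\in A$ and $t=d(a,x_0)$. If $t>4r_0$, then
$$G_a(x)\geq F(x_0)-\Lambda t+2\Lambda(0.99\,t-9r_0/8)\geq F(x_0)+r_0.$$
If $r_0/2<t\leq4r_0$, then $G_a(x)\geq F(x_0)-\ep r_0/8+3\ep r_0/8$. So the infimum may be restricted to the points $a$ with $t\leq r_0/2$. For these we have $d(x,a)\leq r(a)$, hence $G_a(x)=F(a)+\ep d(x,a)$. Both assertions follow.
\end{proof}

Two parts of $\Omega$ can now be discarded in every metric space. The splitting at infinity is known \cite{ap}. For the other one we use the following consequence of \cite[Theorems A and B]{agpp} and Goldstine's theorem. \emph{On a compact purely $1$-unrectifiable space, every $1$-Lipschitz function is a uniform limit of $1$-Lipschitz locally flat functions.} Here $g$ is locally flat if $|g(a)-g(b)|/d(a,b)\to0$ uniformly as $d(a,b)\to0$.

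\begin{proposition}\label{discard}
Let $Z=\Omega\setminus\Omega_b$, or let $Z=Z_K$ with $K$ compact and purely $1$-unrectifiable. Then $[\lambda|_Z]=0$ whenever $[\lambda]\in\Rc$.
\end{proposition}

\begin{proof}
The map $T\lambda=[\lambda|_Z]$ satisfies (a) and (c) of Lemma \ref{split}. To check (b), take a cycle $\lambda$ and $f\in\Lip(M)$ with $\|f\|\leq1$.

Let $Z=\Omega\setminus\Omega_b$. The functions $e_k=f\,\chi(d(\cdot,0)/k)$ have bounded support and $\|e_k\|\leq3$. So $\Phi e_k=0$ on $Z$, while $\Phi e_k\to\Phi f$ pointwise on $\Omega_b$. Hence $\int_{\Omega_b}\Phi f\,d\lambda=0$, and therefore $\int_Z\Phi f\,d\lambda=0$.

Let $Z=Z_K$. Take a $1$-Lipschitz locally flat function $F_k$ on $K$ with $|F_k-f|\leq1/k$. Apply Lemma \ref{flat} to $F_k$ with $A=K$, $\Lambda=1$, $\ep=1/k$ and a constant $r\leq1/k$. If $r$ is small enough, the hypothesis of Lemma \ref{flat}(2) holds at every point of $K$. We obtain $G_k$ with $\|G_k\|\leq3$, with $|G_k-f|\leq3/k$ on $K$ and with $|\Phi G_k|\leq1/k$ on $Z_K$. Lemma \ref{local}(1), applied to $f-G_k$, gives $\int_{Z_K}\Phi f\,d\lambda=0$.
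\end{proof}

\section{Sufficiency of the wedge conditions}\label{sec:suff}

In this section $M$ satisfies (W1) and (W2), and we prove that $\Rc=\F(M)$. We start with the part of $\Omega$ which is governed by (W1).

For $\omega\in\Omega_b$, the two coordinates define points $x_\omega,y_\omega\in M^\omega$. Let $h_1(\omega),h_2(\omega)$ be their distances to $M$, and let $p(\omega),q(\omega)\in M$ be their nearest points. The functions $h_1$ and $h_2$ are infima of continuous functions, so they are Borel. By \eqref{gate},
$$d(p(\omega),a)=d(x_\omega,a)-h_1(\omega)\qquad(a\in M).$$
Hence $p$ is continuous on every set on which $h_1$ is continuous, and likewise for $q$. By Lusin's theorem, for every measure $\lambda$ the maps $p$ and $q$ are continuous on compact subsets of $\Omega_b$ which carry almost all of $|\lambda|(\Omega_b)$. Put
$$\Omega_0=\{\omega\in\Omega_b:d(\omega)=h_1(\omega)=0\},\qquad\Omega_1=\Omega_b\setminus\Omega_0.$$
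For every compact $K$ we have $Z_K=\Omega_0\cap p^{-1}(K)$.

\begin{proposition}\label{remote}
If $[\lambda]\in\Rc$, then $[\lambda|_{\Omega_1}]\in\F(M)$.
\end{proposition}

\begin{proof}
For $\omega\in\Omega_1$ put $\Gamma f(\omega)=(f(p)-f(q))/d(\omega)$ if $p\neq q$, and $\Gamma f(\omega)=0$ if $p=q$. In the first case (W1) gives
\begin{equation}\label{additive}
d(\omega)=h_1+d(p,q)+h_2.
\end{equation}
The functional $f\mapsto\int_{\Omega_1}\Gamma f\,d\lambda$ is the Bochner integral of $(\delta_p-\delta_q)/d(\omega)$ over $\{p\neq q\}$, so it belongs to $\F(M)$. It is therefore enough to check that
$$(T\lambda)(f)=\int_{\Omega_1}(\Phi f-\Gamma f)\,d\lambda$$
satisfies the hypotheses of Lemma \ref{split}. Condition (c) is clear.

Let $\|f\|,\|g\|\leq1$. We claim that $|\Phi f-\Gamma f+\Gamma g|\leq1$ on $\Omega_1$. This is trivial if $p=q$. If $p\neq q$, it follows from \eqref{additive}, because the expression equals
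$$\frac{(f(x_\omega)-f(p))+(g(p)-g(q))+(f(q)-f(y_\omega))}{d(\omega)}.$$
Hence $(T\lambda)(f)+([\lambda]-T\lambda)(g)\leq\|\lambda\|$, which is (a).

To prove (b), let $\lambda$ be a cycle, $\|f\|\leq1$ and $\eta>0$. By Proposition \ref{discard} we may assume that $\lambda$ is concentrated on $\Omega_b$. Choose a compact set $K\neq\emptyset$ such that $Y=\{\omega\in\Omega_b:p,q\in K\}$ satisfies $|\lambda|(\Omega_b\setminus Y)<\eta$. Define
$$F(x)=\inf_{a\in K}\{f(a)+d(x,a)\}-d(x,K).$$
This function is $2$-Lipschitz and equals $f$ on $K$. As $K$ is compact, the same formula holds on every ultrapower. So \eqref{gate} gives $F(x)=f(x')$ for every point $x$ of an ultrapower whose nearest point $x'\in M$ lies in $K$.

Let $G_k$ be given by Lemma \ref{flat} with $A=M$, $\Lambda=2$ and $r=\ep=1/k$. Then $\|G_k\|\leq6$ and $G_k\to F$ uniformly. We claim that $\Phi G_k\to\Gamma f$ pointwise on $Y\cap\Omega_1$. If $d(\omega)>0$, then $\Phi G_k(\omega)\to\Phi F(\omega)=\Gamma f(\omega)$.

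Suppose that $d(\omega)=0$. Then $h_1(\omega)>0$ and $\Gamma f(\omega)=0$. Let $4/k<h_1(\omega)$. By (W1), every $w\in M^\omega$ with $d(w,x_\omega)\leq4/k$ has nearest point $p(\omega)$, and so $F(w)=F(x_\omega)$. This means that the oscillation of $F$ on the closed ball of radius $4/k$ about $x$ tends to $0$ along $\omega$. Lemma \ref{flat}(2) now gives $|\Phi G_k(\omega)|\leq1/k$, and the claim follows.

On $Y\cap\Omega_0=Z_K$, Lemma \ref{local}(1) gives $\int_{Z_K}\Phi(f-G_k)\,d\lambda\to0$. Letting $k\to\infty$ in $\int\Phi(f-G_k)\,d\lambda=0$, we get
$$\Big|\int_{Y\cap\Omega_1}(\Phi f-\Gamma f)\,d\lambda\Big|\leq7\eta.$$
Hence $|(T\lambda)(f)|\leq9\eta$, and (b) follows.
\end{proof}

We turn to the fragments, and first make (W2) uniform.

\begin{definition}
A set $E\subseteq M$ is a \emph{regular fragment} if $E=\gamma(C_0)$, where $\gamma:C\to S$ is a straight fragment, $C_0\subseteq C$ is compact, $|C_0|>0$, and $\Delta_S(z,r)/r\to0$ uniformly for $z\in E$.
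\end{definition}

The function $\Delta_S(z,r)$ is lower semicontinuous in $z$ and non-decreasing in $r$. So (W2) and Egorov's theorem show that every fragment of positive length contains a regular fragment. The next lemma extends functions from a regular fragment so that they are almost flat off it.

\begin{lemma}\label{theta}
Let $E=\gamma(C_0)$ be a regular fragment. There are a bounded linear operator $\Theta:L_\infty(C_0)\to C(\Omega)$ and a constant $\Lambda_E$ with the following properties.
\begin{enumerate}
\item If $\|f\|\leq1$ and $\|v\|_\infty\leq1$, then $|\Phi f+\Theta(v-f_\gamma'|_{C_0})|\leq1$ on $Z_E$.
\item If $\|u\|_\infty\leq1$ and $0<\ep\leq1$, there is a function $G$ on $M$ such that $\|G\|\leq\Lambda_E$, $G_\gamma'=u$ almost everywhere on $C_0$, and $|\Phi G-\Theta u|\leq\ep$ on $Z_E$. Moreover, $G$ is locally $\ep$-Lipschitz on $U\setminus E$ for some open set $U\supseteq E$.
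\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=d(\cdot,S)$ and $D=d(\cdot,E)$, so that $h\leq D$. For each $x\in M$ choose a nearest point $x'=\gamma(\pi x)$ in $S$. Write $\sigma=\sigma(x,y)=D(x)+d(x,y)$. We have
\begin{equation}\label{rough}
d(x',y')\leq2(d(x,y)+h(x))\leq2\sigma,\qquad|\pi x-\pi y|\leq2\kappa\sigma.
\end{equation}
Both $x$ and $y$ lie within distance $\sigma$ of one point of $E$. Since $S$ is straight and $E$ is regular,
\begin{equation}\label{fine}
|\pi x-\pi y|=d(x',y')+o(\sigma)=(d(x,y)-h(x)-h(y))^++o(\sigma),
\end{equation}
uniformly as $\sigma\to0$.

Extend each $u\in L_\infty(C_0)$ by zero and let $F_u(x)=\int_{-\infty}^{\pi x}u$. Call $(x,y)\in\widetilde M$ \emph{short} if $d(x,y)\leq D(x)/800$, and \emph{long} otherwise. Long pairs satisfy $\sigma\leq801\,d(x,y)$. Define
$$\Theta u(x,y)=\begin{cases}\dfrac{F_u(x)-F_u(y)}{d(x,y)}&\text{if }(x,y)\text{ is long},\\[6pt]0&\text{if }(x,y)\text{ is short}.\end{cases}$$
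By \eqref{rough}, $\Theta$ is bounded.

(1) We need the bound $1+o(1)$ as $\sigma\to0$, and only long pairs matter. If $d(x,y)\leq h(x)+h(y)$, then the term with $\Theta$ is $o(1)$ by \eqref{fine}. Otherwise, $d(x,y)$ times the expression in (1) equals
$$(f(x)-f(x'))+\int_{\pi y}^{\pi x}\big(v+f_\gamma'\mathbf 1_{I\setminus C_0}\big)+(f(y')-f(y)).$$
Its absolute value is at most $h(x)+|\pi x-\pi y|+h(y)$, which is $d(x,y)+o(\sigma)$ by \eqref{fine}.

(2) Let $r=D/100$. By \eqref{rough}, we can apply Lemma \ref{flat} to $F_u$ with $A=M$, $\Lambda=202\kappa$ and $\ep/17$ in place of $\ep$. The resulting function $G$ has $\|G\|\leq606\kappa$ and agrees with $F_u$ on $E$. Hence $G_\gamma'=u$ almost everywhere on $C_0$.

Let $D(x)>0$ be small and let $d(x,y)\leq4r(x)=D(x)/25$. If $h(x)\geq D(x)/25$, then \eqref{fine} gives $|F_u(x)-F_u(y)|=o(D(x))$. If $h(x)<D(x)/25$, then \eqref{rough} and \eqref{fine} give
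$$|\pi x-\pi y|\leq\tfrac4{25}D(x)+o(D(x)),\qquad\dist(\pi x,C_0)\geq d(x',E)\geq\tfrac{24}{25}D(x).$$
In this case the interval between $\pi x$ and $\pi y$ misses $C_0$, so $F_u(x)=F_u(y)$.

Thus there is $\delta>0$ such that Lemma \ref{flat}(2) applies at every $x$ with $0<D(x)<\delta$. This gives the last assertion, with $U=\{D<\delta\}$. It also gives $|\Phi G|\leq\ep$ for short pairs with $\sigma<\delta$, and $|G-F_u|\leq\ep D/1700$ on $U$. For a long pair with $\sigma<\delta$ we have $D(x),D(y)\leq\sigma\leq801\,d(x,y)$, and therefore $|\Phi G-\Theta u|\leq\ep$.
\end{proof}

\begin{proposition}\label{fragment}
If $E$ is a regular fragment and $[\lambda]\in\Rc$, then $[\lambda|_{Z_E}]\in\F(M)$.
\end{proposition}

\begin{proof}
Consider the functional $\tau(u)=\int_{Z_E}\Theta u\,d\lambda$ on $L_\infty(C_0)$. By the Yosida--Hewitt theorem \cite{yh}, there are $\phi\in L_1(C_0)$ and measurable sets $A_k\subseteq C_0$ with $|A_k|\to0$, such that $\tau(u)=\int\phi u$ whenever $u$ vanishes on some $A_k$. Put $u_k(f)=f_\gamma'\mathbf 1_{C_0\setminus A_k}$ and fix a free ultrafilter $\mathcal V$ on $\mathbb N$. For an arbitrary measure $\nu$ define
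$$(T\nu)(f)=\lim_{k\to\mathcal V}\int_{Z_E}\big(\Phi f-\Theta u_k(f)\big)\,d\nu.$$
We check the hypotheses of Lemma \ref{split}. Condition (c) is clear.

Let $\|f\|,\|g\|\leq1$. On $C_0$ we have $u_k(g)-u_k(f)=v_k-f_\gamma'$, where $v_k$ equals $f_\gamma'$ on $A_k$ and $g_\gamma'$ on $C_0\setminus A_k$. By Lemma \ref{theta}(1),
\begin{multline*}
(T\nu)(f)+([\nu]-T\nu)(g)\\
=\int_{\Omega\setminus Z_E}\Phi g\,d\nu+\lim_{k\to\mathcal V}\int_{Z_E}\big(\Phi f+\Theta(v_k-f_\gamma'|_{C_0})\big)\,d\nu\leq\|\nu\|.
\end{multline*}
This is (a).

For (b), let $G_k$ be given by Lemma \ref{theta}(2) for $u=u_k(f)$ and $\ep=1/k$. The functions $f_k=f-G_k$ have bounded Lipschitz constants, and $(f_k)_\gamma'=f_\gamma'\mathbf 1_{A_k}$ almost everywhere on $C_0$. Hence
$$|f_k(E)|\leq\int_{C_0}|(f_k)_\gamma'|\leq|A_k|\to0.$$
If $\nu$ is a cycle, Lemma \ref{local}(2) gives $(T\nu)(f)=\lim_k\int_{Z_E}\Phi f_k\,d\nu=0$.

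We conclude that $T\lambda=0$. This means that
$$[\lambda|_{Z_E}](f)=\lim_{k\to\mathcal V}\tau(u_k(f))=\int_{C_0}\phi f_\gamma'=(J\phi)(f),$$
and $J\phi\in\F(M)$.
\end{proof}

It remains to see that countably many regular fragments are enough. The following lemma uses only (W2).

\begin{lemma}\label{countable}
Every family of pairwise disjoint regular fragments contained in a separable set $K\subseteq M$ is countable.
\end{lemma}

\begin{proof}
To a regular fragment $E=\gamma(C_0)\subseteq K$ we associate the triple $(E,\mu_E,|C_0|)$, where $\mu_E(f)=\int_{C_0}f_\gamma'$. The functional $\mu_E$ is unchanged if we replace $\gamma$ by its restriction to $C_0$, so it lies in the closed span of $\{\delta_x:x\in K\}$. With the Hausdorff metric in the first coordinate, these triples therefore lie in a separable metric space.

If the family were uncountable, the triple of some member $E$ would be the limit of the triples of other members $E_n=\gamma_n(C_n)$. Take $G$ and $U$ from Lemma \ref{theta}(2) for $E$, with $u=1$ and $\ep=1/2$. For large $n$ we have $E_n\subseteq U\setminus E$, and so $|\mu_{E_n}(G)|\leq|C_n|/2$. In the limit we get $|C_0|=\mu_E(G)\leq|C_0|/2$, a contradiction.
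\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Let $[\lambda]\in\Rc$. By Propositions \ref{discard} and \ref{remote}, it is enough to show that $[\lambda|_{\Omega_0}]\in\F(M)$. Given $\eta>0$, choose a compact set $K$ with $|\lambda|(\Omega_0\setminus Z_K)<\eta$. Take a maximal family $(E_j)$ of pairwise disjoint regular fragments in $K$. It is countable by Lemma \ref{countable}. By maximality, the Borel set $N=K\setminus\bigcup_jE_j$ contains no fragment of positive length, so it is purely $1$-unrectifiable.

The map $p:Z_K\to K$ is continuous, and it sends $|\lambda|$ to a finite Borel measure on $K$. So there are a compact set $K'\subseteq N$ and finitely many $E_1,\dots,E_n$ such that the disjoint sets $Z_{K'},Z_{E_1},\dots,Z_{E_n}$ cover $Z_K$ up to $|\lambda|$-measure $\eta$. Now $[\lambda|_{Z_{K'}}]=0$ by Proposition \ref{discard}, and $[\lambda|_{Z_{E_j}}]\in\F(M)$ by Proposition \ref{fragment}. Hence $\dist([\lambda|_{\Omega_0}],\F(M))\leq2\eta$. As $\eta$ is arbitrary, the proof is complete.
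\end{proof}

\section{Necessity of the wedge conditions}\label{sec:nec}

We treat the two conditions in separate theorems. Both rely on the following two remarks. If $P$ is an $L$-projection of $\Lip(M)^*$ onto $\F(M)$, then
\begin{equation}\label{Ldist}
\|\xi\|=\|P\xi\|+\dist(\xi,\F(M))\qquad(\xi\in\Lip(M)^*).
\end{equation}
Also, if $(g_\alpha)$ is a net of $1$-Lipschitz functions tending to $0$ pointwise, then
\begin{equation}\label{test}
\dist(\xi,\F(M))\geq\limsup_\alpha\xi(g_\alpha).
\end{equation}

\begin{theorem}\label{necW1}
If $\F(M)$ is $L$-embedded, then $M$ satisfies (W1).
\end{theorem}

\begin{proof}
For $x\in M^\U$ let $h(x)=d(x,M)$ and $\xi_x(f)=f(x)$ for $f\in\Lip(M)$. Let $B$ run over the finite subsets of $M$ containing $0$, and put $d_B=d(\cdot,B)$. The net $(d_B)$ tends to $0$ pointwise on $M$, and $d_B(x)\geq h(x)$. By \eqref{test}, $\dist(\xi_x,\F(M))\geq h(x)$. Applying \eqref{Ldist} to $\xi_x-\delta_a$, we obtain
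$$\|P\xi_x-\delta_a\|\leq d(x,a)-h(x)\qquad(a\in M).$$
Hence every sequence in $M$ which minimises $d(x,\cdot)$ is Cauchy. It follows that $x$ has a unique nearest point $x'\in M$, and that $P\xi_x=\delta_{x'}$.

Let $x,y\in M^\U$, let $\xi=\xi_x-\xi_y$ and put $n=\|\xi\|\leq d(x,y)$. Take numbers $0\leq a\leq h(x)$ and $0\leq b\leq h(y)$ with $a+b<n$. There is a $1$-Lipschitz function $f$ with $f(x)\geq a$ and $f(y)\leq-b$. The functions
$$g_B=\max\{-d_B,\min\{f,d_B\}\}$$
are $1$-Lipschitz, tend to $0$ pointwise and satisfy $\xi(g_B)\geq a+b$. So $\dist(\xi,\F(M))\geq\min\{n,h(x)+h(y)\}$. Since $P\xi=\delta_{x'}-\delta_{y'}$, equation \eqref{Ldist} gives
$$d(x',y')\leq(n-h(x)-h(y))^+\leq(d(x,y)-h(x)-h(y))^+.$$
Thus all defects vanish.
\end{proof}

\begin{theorem}\label{necW2}
If $\F(M)$ is $L$-embedded, then $M$ satisfies (W2).
\end{theorem}

\begin{proof}
Suppose that (W2) fails for $\gamma:C\to S$, and put $h=d(\cdot,S)$. There is $c>0$ such that $\limsup_{r\to0}\Delta_S(\gamma(t),r)/r>c$ for all $t$ in a measurable set of positive measure. Fix $0<\ep<\min\{1,c\}$ with
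\begin{equation}\label{choice}
2\ep<(1-\ep)(c-\ep).
\end{equation}
This set contains a compact set $C_1$ of positive measure on which $|s-t|\leq(1+\ep)d(\gamma(s),\gamma(t))$. By McShane's theorem, there is $\rho:M\to\R$ with $\|\rho\|\leq1+\ep$ and $\rho(\gamma(s))=s$ for $s\in C_1$. If $t$ is a density point of $C_1$, then $\rho(\gamma(s))-s=o(|s-t|)$ as $s\to t$ in $C$.

We construct numbers $\theta_k\downarrow0$, with $\theta_1\leq1$, and disjoint finite index sets $N_k$ by induction. Given $\theta_k$, Vitali's covering theorem provides points $t_i\in C_1$ and radii $r_i<\theta_k$, for $i\in N_k$, with the following properties:
\begin{itemize}
\item the intervals $I_i=[t_i-3\kappa r_i,t_i+3\kappa r_i]$, $i\in N_k$, are pairwise disjoint, and their total length is at least $|C_1|/2$;
\item $|\rho(\gamma(s))-s|\leq\ep r_i/2$ for $s\in C\cap I_i$;
\item $\Delta_S(\gamma(t_i),r_i)>cr_i$.
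\end{itemize}
By the last property, there are $x_i,y_i\in B(\gamma(t_i),r_i)$ and nearest points $x_i'=\gamma(s_i)$, $y_i'=\gamma(\tilde s_i)$ such that
\begin{equation}\label{bad}
d(x_i',y_i')+m_i>d(x_i,y_i)+cr_i,
\end{equation}
where $m_i=\min\{d(x_i,y_i),h(x_i)+h(y_i)\}$. We label them so that $\tilde s_i\leq s_i$. As $x_i',y_i'\in B(\gamma(t_i),2r_i)$, we have $[\tilde s_i,s_i]\subseteq I_i$. Then we choose $\theta_{k+1}\leq\theta_k/2$ so that $2\theta_{k+1}\leq\ep h(w)$ for every point $w\notin S$ among the $x_i,y_i$ selected so far.

Fix a free ultrafilter on $\mathbb N$, and write $\sum^*$ for the limit along it of the sums $\sum_{i\in N_k}$. For functionals the limit is taken in the weak$^*$ topology of $\Lip(M)^*$. Note that $0<\sum^*r_i<\infty$. We have
$$\xi:={\sum}^*(\delta_{x_i}-\delta_{y_i})=\xi_1+\mu-\xi_2,$$
where
$$\xi_1={\sum}^*(\delta_{x_i}-\delta_{x_i'}),\quad\mu={\sum}^*(\delta_{x_i'}-\delta_{y_i'}),\quad\xi_2={\sum}^*(\delta_{y_i}-\delta_{y_i'}).$$

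We first compute $P\xi$. For every $\eta>0$,
$$\|\xi_1\|\leq{\sum}^*h(x_i)=\xi_1(\min\{h,\eta\}).$$
By \eqref{test} and \eqref{Ldist}, this forces $P\xi_1=0$. In the same way $P\xi_2=0$. The sums which define $\mu$ are the images under $J$ of the indicators of the sets $\bigcup_{i\in N_k}[\tilde s_i,s_i]$. These indicators form a relatively weakly compact subset of $L_1(I)$, so $\mu\in\F(M)$. Hence $P\xi=\mu$ and
\begin{equation}\label{low1}
\|P\xi\|\geq(1-\ep)\mu(\rho)\geq(1-\ep){\sum}^*\big(d(x_i',y_i')-\ep r_i\big).
\end{equation}

Next we estimate the distance from $\xi$ to $\F(M)$. Let $a_i,b_i\geq0$ be proportional to $h(x_i),h(y_i)$, with $a_i+b_i=(1-\ep)m_i$. Then $a_i\leq(1-\ep)h(x_i)$ and $b_i\leq(1-\ep)h(y_i)$. Consider the balls $B(x_i,a_i)$ and $B(y_i,b_i)$ of positive radius. The distance between the centres of any two of them is at least the sum of their radii. Indeed:
\begin{itemize}
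\item for the two balls with the same index, $a_i+b_i\leq d(x_i,y_i)$;
\item for distinct $i,j\in N_k$, we have $d(\gamma(t_i),\gamma(t_j))\geq3(r_i+r_j)$;
\item for a centre $w$ and a centre $w'$ chosen at a later stage, $2h(w')\leq\ep h(w)$, so $d(w,w')\geq h(w)-h(w')\geq(1-\ep)h(w)+h(w')$.
\end{itemize}
Consequently, the sums of disjointly supported bumps
$$g_n=\sum_{k\geq n}\sum_{i\in N_k}\Big((a_i-d(\cdot,x_i))^+-(b_i-d(\cdot,y_i))^+\Big)$$
are $1$-Lipschitz. They vanish on $S$ and tend to $0$ uniformly. For $i\in N_k$ with $k\geq n$ we have $g_n(x_i)-g_n(y_i)=a_i+b_i$. (A radius is zero only if its centre lies in $S$ or $x_i=y_i$, so this holds in that case too.) By \eqref{test},
\begin{equation}\label{low2}
\dist(\xi,\F(M))\geq(1-\ep){\sum}^*m_i.
\end{equation}

Combining \eqref{Ldist}, \eqref{low1}, \eqref{low2} and \eqref{bad}, we get
$${\sum}^*d(x_i,y_i)\geq\|\xi\|\geq(1-\ep){\sum}^*\big(d(x_i,y_i)+(c-\ep)r_i\big).$$
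Since $d(x_i,y_i)\leq2r_i$, this contradicts \eqref{choice}.
\end{proof}

This completes the proof of Theorem \ref{main}. Together with Lemma \ref{countable}, it gives the following consequence.

\begin{corollary}\label{obstruction}
If a separable subset of $M$ contains uncountably many pairwise disjoint fragments of positive length, then $\F(M)$ is not $L$-embedded.
\end{corollary}

This applies as soon as $M$ contains a bi-Lipschitz copy of $[0,1]^2$, of the Sierpi\'nski carpet or of a Carnot group other than $\R$. In particular it covers the Finsler manifolds of \cite[Corollary 6.4]{bglmps}.

\section{Tangent lines, continua and graphs}\label{sec:appl}

The defect \eqref{defect} is at most $2(h(x)+h(y))$. Hence, for every fragment $S$,
\begin{equation}\label{height}
\Delta_S(z,r)\leq4\sup\{d(x,S):x\in B(z,r)\}.
\end{equation}
In a uniformly convex space this is the only way in which defects can be small.

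\begin{proof}[Proof of Theorem \ref{euclid}]
Let $X$ be the ambient space. Its ultrapowers are strictly convex. If $M$ is proper, it coincides with its ultrapowers and (W1) holds. Conversely, suppose that (W1) holds and $M$ is not proper. A bounded separated sequence gives a point $x\in M^\U\setminus M$. By \eqref{gate} and strict convexity, $M$ lies on the line of $X^\U$ through $x$ and $x'$. So $M$ is proper, a contradiction.

Now let $\gamma:C\to S$ be a fragment and $h=d(\cdot,S)$. Since $X$ has the Radon--Nikod\'ym property, almost every $t\in C$ is a density point at which $\gamma$ has a derivative $v$ with $\|v\|=1$. Fix such a point $t$ and let $z=\gamma(t)$. Within distance $r$ of $z$, each of the sets $S$ and $z+\R v$ is $o(r)$-close to the other. Hence $M$ has a tangent line at $z$ if, and only if, $h(x)=o(\|x-z\|)$ as $x\to z$ in $M$. By Theorem \ref{main}, it remains to show that this is equivalent to $\Delta_S(z,r)=o(r)$. One implication is \eqref{height}.

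For the other, suppose that $\Delta_S(z,r)=o(r)$, and that there are $x_n\in M$ and $c>0$ with $0<r_n=\|x_n-z\|\to0$ and $h(x_n)\geq cr_n$. Let $x_n'$ be a nearest point in $S$, and choose $y_n^\pm\in S$ with $y_n^\pm=x_n'\pm r_nv+o(r_n)$. The vectors $w_n=(x_n-x_n')/r_n$ satisfy $c\leq\|w_n\|\leq1$. The defects of $x_n,y_n^\pm$ are $o(r_n)$, which means that
$$\|v\|+\|w_n\|-\|w_n\mp v\|\to0$$
for both signs. In an ultrapower of $X$, the non-zero vector $(w_n)$ is then a positive multiple of both $v$ and $-v$. This is impossible.
\end{proof}

For example, the free space over the Sierpi\'nski gasket is not $L$-embedded. A countable set can already destroy the property. The free space over
$$([0,1]\times\{0\})\cup\{(j2^{-n},2^{-n}):n\geq1,\ 0\leq j\leq2^n\}\subseteq\ell_2^2$$
is not $L$-embedded, because this set has no tangent line at any point of the segment. On the positive side we have the following result, in which no ambient space is needed.

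\begin{corollary}\label{continua}
If $M$ is a closed subset of a compact connected metric space of finite $\Ha$-measure, then $\F(M)$ is $L$-embedded.
\end{corollary}

\begin{proof}
Call the continuum $N$. Condition (W1) holds by compactness. Let $S\subseteq M$ be a fragment. By the density theorem \cite[2.10.19]{federer}, for almost every $z\in S$ we have $\Ha(B_N(z,2r)\setminus S)=o(r)$. Let $x\in B(z,r)$ and $s=d(x,S)>0$. Then $B_N(x,s)\subseteq B_N(z,2r)\setminus S$, and $\Ha(B_N(x,s))\geq s$ because $N$ is connected. Hence $s=o(r)$ uniformly in $x$, and \eqref{height} gives (W2).
\end{proof}

We end with the discrete case.

\begin{proof}[Proof of Theorem \ref{graphs}]
Condition (W2) is void. Every ultrapower $M^\U$ is a connected graph with its path metric, two points being adjacent when their distance is $1$. Call a path in $M^\U$ a \emph{detour} if it has length at least $2$, joins two distinct vertices of $M$ and has no inner vertex in $M$.

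If there is no detour, every component of $M^\U\setminus M$ is adjacent to exactly one vertex of $M$, so $M^\U$ is a wedge over $M$. Conversely, consecutive vertices $x,y$ of a detour satisfy $d(x,y)=1\leq d(x,M)+d(y,M)$. In a wedge they would have the same nearest point, and the two ends of the detour would coincide. So (W1) says that no ultrapower contains a detour.

Let $p\neq q$ be vertices and $n\geq2$. A sequence of distinct, internally disjoint paths of length $n$ from $p$ to $q$ defines a detour in an ultrapower. Conversely, a detour of length $n$ from $p$ to $q$ yields, for every finite set $B\subseteq M$, a path of length $n$ in $M$ from $p$ to $q$ with no inner vertex in $B$. By induction we obtain infinitely many internally disjoint paths. The result now follows from Theorem \ref{main}.
\end{proof}

\end{document}
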